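\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}

\title{A short proof of the boundary controllability of a rigid body\\ in a two-dimensional perfect fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A rigid body moves in a two-dimensional irrotational perfect fluid which fills a bounded container, and fluid may be injected and withdrawn through a small part of the wall. Glass, Kolumb\'an and Sueur proved that such a control can bring the body exactly to any admissible position and velocity in any positive time. We give a short proof of this theorem, including the fact that the amount of injected fluid can be made arbitrarily small. The idea is that a velocity potential which oscillates rapidly along the body acts on it, to leading order, only through the quadratic term of the Bernoulli pressure. An explicit choice of the amplitude then produces any desired force and torque. One Gronwall estimate and Brouwer's theorem complete the proof, with no reduction to small data.
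\end{abstract}

\tableofcontents

\section{Introduction and main result}

\subsection{The model}

Let $\Omega\subset\R^2$ be a smooth, bounded, simply connected open set. At time $0$ the solid occupies a closed, smooth, simply connected region $\cS_0\subset\Omega$. Its center of mass is $h_0$, its mass is $m>0$ and its moment of inertia is $\mathcal J>0$. Write $R(\vartheta)$ for the rotation of angle $\vartheta$, and $x^\perp=(-x_2,x_1)$. In the position $q=(h,\vartheta)$, the solid and the fluid occupy
\[
\cS(q)=h+R(\vartheta)(\cS_0-h_0)\quad\text{and}\quad \cF(q)=\Omega\setminus\cS(q).
\]
The admissible positions form the open set\footnote{In \cite{GKS} the condition is $d(\cS(q),\partial\Omega)>0$. The two definitions give the same connected component of $(h_0,0)$.}
$\cQ=\{q\in\Omega\times\R:\ \cS(q)\subset\Omega\}$.
We denote by $n$ the unit normal pointing out of the fluid, and by $\tau$ the counterclockwise unit tangent to $\partial\cS(q)$, so that $n=\tau^\perp$ there.

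The fluid velocity $u$, the pressure $p$ and the position $q(t)$ obey
\begin{gather}
\partial_tu+(u\cdot\nabla)u+\nabla p=0\quad\text{in }\cF(q),\label{euler}\\
\div u=\curl u=0\quad\text{in }\cF(q),\label{divcurl}\\
u\cdot n=\big(h'+\vartheta'(x-h)^\perp\big)\cdot n\quad\text{on }\partial\cS(q),
\qquad \int_{\partial\cS(q)}u\cdot\tau\,d\sigma=\gamma,\label{solid}\\
mh''=\int_{\partial\cS(q)}p\,n\,d\sigma,\qquad
\mathcal J\vartheta''=\int_{\partial\cS(q)}p\,(x-h)^\perp\cdot n\,d\sigma.\label{newton}
\end{gather}
The circulation $\gamma\in\R$ is a constant, in accordance with Kelvin's theorem.

\subsection{The control problem and the main result}

Fix a nonempty open subset $\Sigma$ of $\partial\Omega$, and let $\cC$ be the space of functions in $C_0^\infty(\Sigma)$ with zero integral, extended by $0$ to $\partial\Omega$. The control $g(t,\cdot)\in\cC$ enters through
\begin{equation}\label{wall}
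u\cdot n=g\quad\text{on }\partial\Omega .
\end{equation}
By \eqref{divcurl}, the incoming fluid carries no vorticity. A \emph{smooth solution} is a pair $(q,u)$, with $q\in C^\infty([0,T];\cQ)$ and $u$ of class $C^\infty$ on $\{(t,x):t\in[0,T],\ x\in\overline{\cF(q(t))}\}$, which satisfies \eqref{euler}--\eqref{wall} for some smooth $p$.

Our aim is a new proof of the following result of Glass, Kolumb\'an and Sueur. It combines Theorem~1 and Remark~1 of \cite{GKS}.

\begin{theorem}\label{main}
Assume that $\cS_0$ is not a disk. Let $T>0$, $\gamma\in\R$ and $q_0',q_1'\in\R^3$, and let $q_0=(h_0,0)$ and $q_1$ lie in one connected component of $\cQ$. Let $u_0\in C^\infty(\overline{\cF(q_0)};\R^2)$ satisfy \eqref{divcurl}, \eqref{solid} and \eqref{wall} with $(q,q',g)=(q_0,q_0',0)$. Then there are a control $g\in C_0^\infty((0,T)\times\Sigma)$ and a smooth solution $(q,u)$ such that
\[
(q,q',u)|_{t=0}=(q_0,q_0',u_0)\quad\text{and}\quad (q,q')(T)=(q_1,q_1').
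\]
Moreover, given $\nu>0$, one can require that $\int_0^T\!\int_\Sigma|g|\,d\sigma\,dt<\nu$.
\end{theorem}

\noindent{\bf References.}
The boundary controllability of a perfect fluid without a body goes back to Coron \cite{Coron} and Glass \cite{Glass}. The transport of sets of fluid particles was studied by Glass and Horsin \cite{GH}.

The proof of Theorem~\ref{main} in \cite{GKS} starts from the geodesic form of the solid's equation \cite{GMS}. Time rescaling, time reversal and a covering argument reduce the problem to small data. Two impulses then put the body on a geodesic and take it off again. These impulses are built from concentrated profiles, by means of a lemma on convex cones, Runge's theorem and the inverse function theorem.

The closest later work is \cite{GKS2}, where the same authors obtain exact tracking of trajectories, for several bodies and with bounded vorticity. Their feedback solves a quadratic equation by perturbation of a regular nontrivial zero. It may be active at all times, including $t=0$, and its flux need not be small. Viscous fluids are treated in \cite{K1,K2}, and point vortices in \cite{AHY}.

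\subsection{Generalizations and limitations}

The proof below also covers a homogeneous disk, for which only $(h,h')$ can be controlled \cite[Theorem~2]{GKS}; see the end of Section~\ref{design}. It shows in addition that the body can be kept uniformly close to any prescribed smooth path with the right end data. It does not give the exact tracking of \cite{GKS2}, and we do not consider vorticity.

\subsection{Plan of the paper and main ideas of the proof}

In Section~\ref{ode} we write Newton's law as a first-order system for the position and a momentum. The control appears there only through the trace $a$ of its potential on the boundary of the body, parametrized by arclength $s$. One term is quadratic in $\partial_sa$, and the other terms involving the control are small when $a$ is small. We therefore aim at
\[
a\simeq k^{-1}\sqrt{\rho(s)}\,\sin(ks),\qquad k\gg1 .
\]
This function is small, yet on average it lowers the pressure by $\rho/4$. A constant pressure has no effect on the body, so the constraint $\rho>0$ costs nothing, and a $3\times3$ linear system gives a $\rho$ producing any force and torque. The body can thus be driven approximately along any path. Section~\ref{reduction} reduces Theorem~\ref{main} to an approximate statement, Section~\ref{approximate} proves that statement, and Section~\ref{design} constructs the feedback law which it requires.

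Several ideas are borrowed. From \cite{GKS} we take the use of the quadratic Bernoulli term, the narrow bumps in time which make the flux small, the partition of unity in $q$, and the topological last step, which comes there from \cite{GR}. Feeding back the force required by an arbitrary path is the point of view of \cite{GKS2}. The momentum is a variant of the classical impulse \cite[Chapter~VI]{Lamb}; for systems quadratic in the control and written in such variables, see \cite{BR}. Producing a prescribed quadratic term with a small fast oscillation is the basic step of Nash \cite{Nash} and of convex integration for the Euler equation \cite{DS}. Lemma~\ref{dense} is a Runge-type property, and a related one is proved by duality in \cite{HK}. What appears to be new is the use of spatial oscillations in this problem, and the direct global argument that they allow.

Apart from textbook analysis, we use only the regularity of the Neumann problem and the conformal map onto an annulus. Both facts are stated where they are needed.

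\section{The solid's equation as a first-order system}\label{ode}

\subsection{Decomposition of the fluid velocity}

Let $c:\T=\R/\ell\mathbb Z\to\partial\cS_0$ be a counterclockwise parametrization by arclength, and set $y=R(\vartheta)(c(s)-h_0)$. Through $x=h+y$, functions on $\partial\cS(q)$ are viewed as functions of $s\in\T$. From now on, an integral with no domain is taken over $\T$ with respect to $ds$, and $\|\cdot\|$ is the norm of $L^2(\T)$. Define two $\R^3$-valued functions of $(q,s)$ by
\[
K=(n,\ y^\perp\cdot n),\qquad \Psi=(y^\perp,\ \tfrac12|y|^2).
\]
Since $\partial_sy=\tau$ and $n=\tau^\perp$, we have
\begin{equation}\label{K}
K=\partial_s\Psi,\qquad\text{hence}\qquad \int K=0 .
\end{equation}
With $M_g=\operatorname{diag}(m,m,\mathcal J)$, Newton's law \eqref{newton} reads $M_gq''=\int pK$.

We recall the standard facts on the Neumann problem. If $b\in C^\infty(\partial\cF(q))$ has zero integral, there is a unique harmonic function in $C^\infty(\overline{\cF(q)})$ with normal derivative $b$ and with zero mean on $\partial\cS(q)$. If $b$ is smooth in $(q,x)$, so is this solution. To see the last point, fix $q_*$ and cut off, away from the solid, the rigid displacement from $\cS(q_*)$ to $\cS(q)$. For $q$ near $q_*$ this transports the problem to $\cF(q_*)$. There it is given by an isomorphism between fixed Sobolev spaces, of any order, which is smooth in $q$ and so has a smooth inverse; compare \cite[Chapter~5]{HP}.

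We need three elementary flows.
\begin{itemize}
\item The Kirchhoff potentials $\Phi=(\Phi_1,\Phi_2,\Phi_3)$ have Neumann data $K$ on $\partial\cS(q)$ and $0$ on $\partial\Omega$.
\item For $g\in\cC$, the potential $\cA[q,g]$ has Neumann data $0$ on $\partial\cS(q)$ and $g$ on $\partial\Omega$. Its trace on $\partial\cS(q)$ is denoted by $a[q,g]$. This trace is linear in $g$ and has zero mean.
\item The field $H$ is divergence-free, curl-free, tangent to $\partial\cF(q)$, and has circulation $1$ around the solid. To obtain it, attach a unit point vortex to an interior point of the solid, and cancel its normal velocity on $\partial\cF(q)$ by solving a Neumann problem.
\end{itemize}
A curl-free field with zero circulation around the solid is a gradient. Hence the only smooth solution of \eqref{divcurl}, \eqref{solid} and \eqref{wall} is
\begin{equation}\label{u}
u=\nabla(q'\cdot\Phi)+\gamma H+\nabla\cA[q,g].
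\end{equation}

\subsection{The equation for the momentum}

The circulation $\gamma$ is fixed once and for all.

\begin{proposition}\label{reform}
There are a positive definite matrix $M(q)$ and vectors $B(q)$, $N(q,v)$, $\Theta(q,v,s)$ of $\R^3$, all smooth in $(q,v,s)\in\cQ\times\R^3\times\T$, with $N$ polynomial of degree at most two in $v$ and $\Theta$ affine in $v$, such that the following holds. Let $q:[0,T]\to\cQ$ and $g:[0,T]\to\cC$ be smooth, let $a=a[q,g]$, and define $u$ by \eqref{u}. Then $(q,u)$ is a smooth solution if and only if there is $P:[0,T]\to\R^3$ with
\begin{align}
M(q)q'&=P-B(q)-\int aK,\label{sys1}\\
P'&=N(q,q')+\int a\,\Theta(q,q',\cdot)-\frac12\int(\partial_sa)^2K.\label{sys2}
\end{align}
\end{proposition}

\begin{proof}
The field $\partial_tu$ is curl-free, and it has zero circulation because $\gamma$ is constant. It is therefore a gradient. As $(u\cdot\nabla)u=\frac12\nabla|u|^2$, equation \eqref{euler} holds with a smooth pressure, unique up to a function of $t$. Only Newton's law remains to be examined.

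Let $V=\partial_t(h+y)=h'+\vartheta'y^\perp$ be the velocity of the boundary point labelled $s$, and let $U(t,s)=u(t,h+y)\cdot\tau$. We have $\partial_t\tau=\partial_sV$. Since $\nabla u$ is symmetric, we also have $((V\cdot\nabla)u)\cdot\tau=V\cdot\partial_su$. Thus
\[
\partial_tU=(\partial_tu)\cdot\tau+\partial_s(u\cdot V)=\partial_s(\Pi-p),
\qquad\text{where }\Pi=u\cdot V-\tfrac12|u|^2 .
\]
From $u\cdot n=V\cdot n=q'\cdot K$ we get $\Pi=\frac12(q'\cdot K)^2+U\,V\cdot\tau-\frac12U^2$. By \eqref{K} and an integration by parts,
\[
\int pK=\int\Pi K+\int(\partial_tU)\,\Psi .
\]
Set $P=M_gq'-\int U\Psi$. Newton's law is then equivalent to
\begin{equation}\label{Pprime}
P'=\int\Big(\tfrac12(q'\cdot K)^2K+UD-\tfrac12U^2K\Big),
\qquad\text{where } D=(V\cdot\tau)K-\partial_t\Psi .
\end{equation}
Here $D$ is a smooth function of $(q,q',s)$, linear in $q'$. By \eqref{u},
\[
U=U_0+\partial_sa,\qquad U_0=q'\cdot\partial_s\Phi+\gamma H\cdot\tau ,
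\]
and $U_0$ is a smooth function of $(q,q',s)$, affine in $q'$. We insert this in \eqref{Pprime} and integrate by parts the terms which are linear in $\partial_sa$. The result is \eqref{sys2}, with
\[
N=\int\Big(\tfrac12(q'\cdot K)^2K+U_0D-\tfrac12U_0^2K\Big),\qquad \Theta=\partial_s(U_0K-D).
\]
In the same way the definition of $P$ becomes \eqref{sys1}, with $B=-\gamma\int(H\cdot\tau)\Psi$ and
\[
M_{ij}=(M_g)_{ij}+\int K_i\Phi_j=(M_g)_{ij}+\int_{\cF(q)}\nabla\Phi_i\cdot\nabla\Phi_j\,dx .
\]
The last term is a Gram matrix, so $M$ is positive definite.
\end{proof}

\section{Reduction to approximate controllability}\label{reduction}

Call $(q,g)$ \emph{admissible} if $q\in C^\infty([0,T];\cQ)$ starts from $(q,q')(0)=(q_0,q_0')$, if $g\in C_0^\infty((0,T)\times\Sigma)$ takes its values in $\cC$, and if \eqref{sys1}--\eqref{sys2} hold for some $P$. Let $\mathbb B_r$ be the closed ball of $\R^6$ with center $0$ and radius $r$.

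\begin{theorem}\label{approx}
Under the assumptions of Theorem~\ref{main} there is $r>0$ with the following property. For all $\eta,\nu>0$ there are admissible pairs $(q_\xi,g_\xi)$, $\xi\in\mathbb B_r$, with $\int_0^T\!\int_\Sigma|g_\xi|\,d\sigma\,dt<\nu$, such that
\[
E(\xi)=(q_\xi,q_\xi')(T)-(q_1,q_1')
\]
is continuous on $\mathbb B_r$ and satisfies $|E(\xi)-\xi|\le\eta$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main} from Theorem~\ref{approx}]
Take $\eta=r$. The continuous map $\xi\mapsto\xi-E(\xi)$ sends $\mathbb B_r$ into itself. By Brouwer's theorem it has a fixed point $\xi$, and then $E(\xi)=0$. Proposition~\ref{reform} turns $(q_\xi,g_\xi)$ into a smooth solution which reaches $(q_1,q_1')$ at time $T$. Since $g_\xi(0,\cdot)=0$, the uniqueness in \eqref{u} gives $u(0,\cdot)=u_0$.
\end{proof}

\section{Proof of the approximate controllability result}\label{approximate}

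The next proposition is proved in Section~\ref{design}. It says that the last term of \eqref{sys2} can be given almost any value $f$ while $a$ stays small.

\begin{proposition}\label{force}
Assume that $\cS_0$ is not a disk. Let $\cK\subset\cQ\times\R^3$ be compact and let $\eps>0$. There is a finite sum $G(q,f)=\sum_j\chi_j(q,f)\,g_j$, with $\chi_j\in C_0^\infty(\R^6)$ and $g_j\in\cC$, such that for every $(q,f)\in\cK$ the function $a=a[q,G(q,f)]$ satisfies
\begin{equation}\label{forceest}
\|a\|\le\eps\quad\text{and}\quad\Big|\,\frac12\int(\partial_sa)^2K+f\,\Big|\le\eps .
\end{equation}
\end{proposition}

\subsection{The reference paths}

The component of $q_0$ in $\cQ$ is open and connected. It therefore contains a smooth path $\bar q$ with $(\bar q,\bar q')(0)=(q_0,q_0')$ and $(\bar q,\bar q')(T)=(q_1,q_1')$. Let $\zeta$ be a smooth function equal to $0$ near $t=0$ and to $1$ near $t=T$. For $\xi=(\xi_1,\xi_2)\in\R^3\times\R^3$ set
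\[
\bar q_\xi(t)=\bar q(t)+\zeta(t)\big(\xi_1+(t-T)\xi_2\big).
\]
This path has the same initial data as $\bar q$, and its final data are $(q_1,q_1')+\xi$. Fix $r>0$ so small that $\bar q_\xi$ stays in $\cQ$ for all $\xi\in\mathbb B_r$.

For $Z=(q,P)$ define
\[
W(Z)=M(q)^{-1}(P-B(q)),\qquad F(Z)=\big(W(Z),\,N(q,W(Z))\big),
\]
so that the system \eqref{sys1}--\eqref{sys2} without control is $Z'=F(Z)$. Set
\[
\bar P_\xi=M(\bar q_\xi)\bar q_\xi'+B(\bar q_\xi),\qquad
\bar Z_\xi=(\bar q_\xi,\bar P_\xi),\qquad
f_\xi=\bar P_\xi'-N(\bar q_\xi,\bar q_\xi').
\]
Then $f_\xi$ is smooth in $(t,\xi)$, and it is the force needed to follow $\bar q_\xi$:
\begin{equation}\label{ref}
\bar Z_\xi'=F(\bar Z_\xi)+(0,f_\xi).
\end{equation}
Fix $\delta>0$ such that the closed balls of radius $\delta$ around the points $\bar Z_\xi(t)$ all lie in $\cQ\times\R^3$. Their union is compact, and so is
\[
\cK=\big\{(q,f_\xi(t)):\ t\in[0,T],\ \xi\in\mathbb B_r,\ |q-\bar q_\xi(t)|\le\delta\big\}.
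\]
In the rest of this section, $C$ denotes constants which depend only on the objects fixed so far. In particular they do not depend on $t$ or $\xi$, nor on the $\eps$, $G$ and $\beta$ chosen below.

\subsection{The control}

Let $\eps\in(0,1)$, and let $G$ be given by Proposition~\ref{force}. Cut $[0,T]$ into intervals $I$ of length at most $\eps$. Define $\beta\in C_0^\infty(0,T)$ by placing in the interior of each $I$ a smooth bump with $\int_I\beta^2\,dt=|I|$. Then
\begin{equation}\label{beta}
\int_0^T\beta^2\,dt=T\quad\text{and}\quad\Big|\int_0^t(\beta^2-1)\,dt'\Big|\le\eps\quad\text{for all }t\in[0,T].
\end{equation}
By the Cauchy--Schwarz inequality, $\int_0^T|\beta|\,dt\le(T\,|\operatorname{supp}\beta|)^{1/2}$. We take the bumps so narrow that
\begin{equation}\label{flux}
\sup_{q,f}\|G(q,f)\|_{L^1(\Sigma)}\int_0^T|\beta|\,dt<\nu .
\end{equation}
The control is the feedback
\begin{equation}\label{control}
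g=\beta(t)\,G(q,f_\xi(t)).
\end{equation}
With this choice, \eqref{sys1} expresses $q'$ as a smooth function of $(t,Z,\xi)$, and then \eqref{sys2} does the same for $P'$. Let $Z_\xi=(q_\xi,P_\xi)$ be the maximal solution of this differential equation with $Z_\xi(0)=\bar Z_\xi(0)$.

\subsection{Closeness to the reference paths}

We omit the index $\xi$, and work on an interval starting at $0$ on which $|Z-\bar Z|\le\delta$. There $(q,f(t))\in\cK$, so \eqref{forceest} and the linearity of $a[q,\cdot]$ give
\[
\|a\|\le\eps|\beta|,\qquad\Big|\,\frac12\int(\partial_sa)^2K+\beta^2f\,\Big|\le\eps\beta^2 .
\]
By \eqref{sys1}, $|q'-W(Z)|\le C\eps|\beta|$. Since $N$ is at most quadratic and $\Theta$ is affine in the velocity, it follows that
\[
|N(q,q')-N(q,W(Z))|+\Big|\int a\,\Theta(q,q',\cdot)\Big|\le C(\eps|\beta|+\eps^2\beta^2).
\]
Altogether,
\[
\big|Z'-F(Z)-\beta^2\,(0,f)\big|\le C\eps(1+\beta^2).
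\]
We subtract \eqref{ref} and integrate in time. By \eqref{beta} and an integration by parts, $|\int_0^t(\beta^2-1)f\,dt'|\le C\eps$. As $F$ is uniformly Lipschitz on the balls chosen above, we obtain
\[
|Z-\bar Z|(t)\le C\eps+C\int_0^t|Z-\bar Z|\,dt' .
\]
Gronwall's lemma yields
\begin{equation}\label{close}
|Z_\xi-\bar Z_\xi|\le C\eps .
\end{equation}

Take $\eps$ so small that $C\eps<\delta$. Then $|Z_\xi-\bar Z_\xi|$ never reaches $\delta$. Hence $Z_\xi$ exists and satisfies \eqref{close} on all of $[0,T]$, and it is smooth in $t$ and continuous in $\xi$. Evaluating \eqref{control} along $q_\xi$ gives a control $g_\xi\in C_0^\infty((0,T)\times\Sigma)$, which has the required flux by \eqref{flux}.

At $t=0$ and $t=T$ we have $\beta=0$, so $q_\xi'=W(Z_\xi)$ at these two times, while $\bar q_\xi'=W(\bar Z_\xi)$ at all times. At $t=0$ this shows that $(q_\xi,g_\xi)$ is admissible. At $t=T$ it shows that $E$ is continuous and, with \eqref{close}, that $|E(\xi)-\xi|\le C\eps$. Theorem~\ref{approx} follows by taking $\eps$ small. \qed

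\section{Construction of the feedback law. Proof of Proposition~\ref{force}}\label{design}

\subsection{A density lemma}

\begin{lemma}\label{dense}
For each $q\in\cQ$, the functions $\partial_sa[q,g]$, $g\in\cC$, are dense in the subspace of $L^2(\T)$ of functions with zero mean.
\end{lemma}

\begin{proof}
Let $\varphi\in L^2(\T)$ be orthogonal to all these functions. We have to show that $\varphi$ is constant.

A bounded doubly connected domain with smooth boundary is conformally equivalent to an annulus, and the conformal map extends to a smooth diffeomorphism of the closures; see \cite[Chapter~6]{Ahlfors} and \cite{Bell}. Writing the points of the annulus as $e^{\lambda+i\theta}$, we obtain conformal coordinates $(\lambda,\theta)\in[0,L]\times\R/2\pi\mathbb Z$ on $\overline{\cF(q)}$, with $\lambda=0$ on $\partial\cS(q)$ and $\lambda=L$ on $\partial\Omega$.

In these coordinates $\cA=\cA[q,g]$ is harmonic, with $\partial_\lambda\cA=0$ at $\lambda=0$ and $\partial_\lambda\cA=\tilde g$ at $\lambda=L$, where $\tilde g\,d\theta=g\,d\sigma$. As $g$ runs over $\cC$, the function $\tilde g$ runs over all smooth functions with zero mean and with compact support in the image of $\Sigma$. Denote by $\tilde g_j$ and $\varphi_j$ the Fourier coefficients in $\theta$. Separation of variables gives
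\[
\cA=\text{const}+\sum_{j\ne0}\frac{\cosh(j\lambda)}{j\sinh(jL)}\,\tilde g_j\,e^{ij\theta}.
\]
Therefore, by Parseval's identity,
\[
0=\int_0^{2\pi}\varphi\,\partial_\theta\cA(0,\theta)\,d\theta=\int_0^{2\pi}\tilde g\,\omega\,d\theta,
\qquad\text{where }\omega(\theta)=\sum_{j\ne0}\frac{-i\,\varphi_j}{\sinh(jL)}\,e^{ij\theta}.
\]
Since this holds for all $\tilde g$, the function $\omega$ is constant on an arc. Its Fourier coefficients decay exponentially, so it is real-analytic, and hence constant everywhere. Thus $\varphi_j=0$ for all $j\neq0$.
\end{proof}

\subsection{The case of a body which is not a disk}

\noindent{\bf 1. The amplitude.}
We claim that the Gram matrix $\Lambda(q)=\int K\otimes K$ is invertible. Otherwise $e\cdot K\equiv0$ for some $e\in\R^3\setminus\{0\}$. By \eqref{K}, the function
\[
e\cdot\Psi=(e_1,e_2)\cdot y^\perp+\tfrac12e_3|y|^2
\]
is then constant on $\partial\cS(q)$. So this simple closed curve is contained in a line, which is impossible, or in a circle, which is excluded. This proves the claim.

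Define
\[
\rho(q,f,s)=A-4\,K(q,s)\cdot\Lambda(q)^{-1}f ,
\]
with a constant $A$ so large that $\rho\ge1$ on $\cK\times\T$. Since $\int K=0$, we have
\begin{equation}\label{rho}
\frac14\int\rho K=-f .
\end{equation}
For $k\in\frac{2\pi}{\ell}\mathbb N^*$ and $(q,f)\in\cK$, set $b(q,f,s)=k^{-1}\sqrt{\rho(q,f,s)}\,\sin(ks)$.

\medskip
\noindent{\bf 2. The control.}
Fix $k$. By Lemma~\ref{dense}, for each $(q,f)\in\cK$ there is $g\in\cC$ such that
\begin{equation}\label{fit}
\|\partial_sa[q,g]-\partial_sb(q,f,\cdot)\|<1/k .
\end{equation}
By continuity, the same $g$ satisfies \eqref{fit} on a neighborhood of $(q,f)$ in $\cK$. Cover $\cK$ by finitely many such neighborhoods, with controls $g_j$. Let $\chi_j\in C_0^\infty(\R^6)$ be nonnegative functions which form a subordinate partition of unity on $\cK$. Condition \eqref{fit} is convex in $g$, so it holds on all of $\cK$ for $g=G(q,f)=\sum_j\chi_j(q,f)g_j$.

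\medskip
\noindent{\bf 3. The estimates.}
Let $a=a[q,G(q,f)]$. The following bounds are uniform on $\cK$ as $k\to\infty$. Since $a$ has zero mean and $\|b\|=O(1/k)$, the Poincar\'e--Wirtinger inequality and \eqref{fit} give $\|a\|=O(1/k)$. They are accompanied by the bound
\[
\|\partial_sa-\sqrt\rho\,\cos(ks)\|=O(1/k),
\]
which follows from \eqref{fit} and the formula for $b$. Consequently
\[
\frac12\int(\partial_sa)^2K=\frac14\int\rho K+\frac14\int\rho K\cos(2ks)+O(1/k)=-f+O(1/k),
\]
by \eqref{rho} and an integration by parts in the oscillating integral. For $k$ large this is \eqref{forceest}. The proof of Proposition~\ref{force}, and with it that of Theorem~\ref{main}, is complete. \qed

\subsection{The case of a homogeneous disk}

If $\cS_0$ is a disk centered at $h_0$, then $(x-h)^\perp\cdot n=0$ on its boundary. So $\vartheta'$ is constant and does not affect the other unknowns. Take $q=h$, $y=c(s)-h_0$, $V=h'$, $K=n$, $\Psi=y^\perp$ and $M_g=m\operatorname{Id}$. The shape of the body was used only to invert $\Lambda$, and now $\Lambda=\int n\otimes n=\frac\ell2\operatorname{Id}$. The whole proof therefore applies with $\R^2$ in place of $\R^3$, and gives the exact controllability of $(h,h')$.

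\end{document}
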